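# Braiding of Floquet Majorana Zero and π Modes in Two-Dimensional Interacting Fermi Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A π flux in a two-dimensional anomalous Floquet superfluid binds two Majorana modes, at quasienergies $0$ and $\pi/T$. We prove that both can be stored and braided in the presence of interactions and disorder, in every many-body state. The drive opens the three bond directions of a triangular lattice in turn and has flat bands at $\pm\theta/T$. For a suitable $\theta$ and any finite-range periodic perturbation of strength $\lambda$, an exchange of two fluxes acts on both flavors by the Ising braiding rule, with an error of order $e^{-c/\sqrt\lambda}$. For every $\theta$ we also determine the worst-case lifetimes of the two modes and of their product, up to a logarithm in the exponent. No choice of $\theta$ improves the power $1/2$ for both flavors together, while one flavor alone can be protected for a time $e^{c/\lambda}$.

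## I. Introduction

Periodic driving produces topological phases that have no static counterpart. A driven lattice can carry chiral edge states when all its Chern numbers vanish [1], and a driven superfluid can have Majorana modes at two quasienergies [2]. Yang [3] combined these effects in a $p$-wave superfluid with modulated lattice depth, and found numerically that a π flux binds a zero mode and a π mode. Such defects were later classified [4] and obtained exactly in the driven Kitaev model [5,6]. Anomalous phases have been realized with cold atoms [7] and superconducting qubits [8].

The interest in these modes comes from non-Abelian statistics [9]. Their braiding has been studied for quadratic Hamiltonians [6,10–12]. An interacting driven system, however, generically heats up, so a lasting protection should not depend on the state. Prethermalization [13] gives such protection to modes at rest [14]. For driven chains, Shtanko and Movassagh [15] proved an exponential lifetime when a power of the unperturbed Floquet operator reduces, up to a symmetry, to one pair of modes. Coexisting zero and π modes, and their product, have been studied numerically and perturbatively [16,17].

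In this paper we prove that both flavors obey non-Abelian statistics in an interacting two-dimensional superfluid. The error bounds are in operator norm and independent of the system size, so they hold even at infinite temperature. To our knowledge they are the first error bounds for braiding Floquet Majorana modes with interactions. We also show that the protection is set by an arithmetic property of the bulk quasienergy, with nearly matching upper and lower bounds.

Section II defines the drive. Section III solves it and shows that square-lattice drives like that of Ref. [3] always contain a harmful resonance. Section IV shows that a flux can be moved without changing the unperturbed quasienergy spectrum. Section V proves the braiding theorem, and Section VI determines the lifetimes.

## II. Periodic Driving on the Bonds

We take spinless fermions on a triangular lattice, drawn as a square torus with bond vectors $\mathbf d_1=(1,0)$, $\mathbf d_2=(1,1)$ and $\mathbf d_3=(0,1)$. We set $T=\hbar=1$ and write

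$$a_{\mathbf r}=c_{\mathbf r}+c^\dagger_{\mathbf r},\qquad b_{\mathbf r}=i(c^\dagger_{\mathbf r}-c_{\mathbf r}),\qquad N=\sum_{\mathbf r}c^\dagger_{\mathbf r}c_{\mathbf r}.$$

The unperturbed Hamiltonian is

$$H_0(t)=\sum_{j=1}^3J_j(t)\sum_{\mathbf r}u_{\mathbf r,\mathbf r+\mathbf d_j}\,i b_{\mathbf r}a_{\mathbf r+\mathbf d_j}-\mu(t)N. \tag{1}$$

Since $ib_{\mathbf r}a_{\mathbf r'}=-c^\dagger_{\mathbf r}c_{\mathbf r'}+c_{\mathbf r}c_{\mathbf r'}+{\rm H.c.}$, each bond carries equal hopping and $p$-wave pairing. As in Ref. [3], the pair field is imposed externally. Here it is modulated together with the hopping. The signs $u_e=\pm1$ on the bonds $e$ describe the fluxes.

The pulses $J_1,J_2,J_3\ge0$ and $\mu$ act in four consecutive parts of the period. Their shapes are arbitrary, and their areas are

$$\int_0^1J_j\,dt=\frac\pi4,\qquad\int_0^1\mu\,dt=\frac\pi2-\theta,\qquad 0<\theta<\pi.$$

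The full Hamiltonian is $H=H_0+V$, with $V(t)=\sum_{\mathbf r}V_{\mathbf r}(t)$. Each $V_{\mathbf r}$ is Hermitian, even in the fermions, periodic and piecewise continuous in $t$. It is supported within a distance $R$ of $\mathbf r$, and $\|V_{\mathbf r}(t)\|\le\lambda\le1$.

To move fluxes we let $u_e$ vary in $[-1,1]$. We then assume that $V_{\mathbf r}$ depends only on the $u_e$ within its range, is affine in each of them, and keeps the same norm bound. We also assume gauge covariance,

$$G_DV(t;u)G_D=V(t;u^D),\qquad G_D=\prod_{\mathbf r\in D}(1-2c^\dagger_{\mathbf r}c_{\mathbf r}), \tag{2}$$

where $u^D$ is $u$ with the bonds leaving the set $D$ reversed. Density interactions, potential disorder and errors in the hopping and pairing amplitudes all satisfy these conditions.

We write $U_0(t)$ for the evolution under $H_0$, $X=U_0(1)$ for its Floquet operator, and $U$ for the Floquet operator of $H$. The constants $c,C>0$ depend only on $R$.

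## III. Floquet Topological Superfluid

Pulse $j$ applies the commuting gates $\exp(\frac\pi4u\,b_{\mathbf r}a_{\mathbf r+\mathbf d_j})$. Conjugation by them sends $b_{\mathbf r}\to-u\,a_{\mathbf r+\mathbf d_j}$ and $a_{\mathbf r+\mathbf d_j}\to u\,b_{\mathbf r}$. Because $\mathbf d_1-\mathbf d_2+\mathbf d_3=0$, the three pulses give

$$b_{\mathbf r}\to \Phi^b_{\mathbf r}\,a_{\mathbf r},\qquad a_{\mathbf r}\to-\Phi^a_{\mathbf r}\,b_{\mathbf r}.$$

Here $\Phi^b_{\mathbf r}$ is the product of $u$ around the triangle $(\mathbf r,\mathbf r+\mathbf d_1,\mathbf r-\mathbf d_3)$, and $\Phi^a_{\mathbf r}$ is the product around $(\mathbf r,\mathbf r-\mathbf d_1,\mathbf r+\mathbf d_3)$. Every triangle is thus circled by exactly one Majorana operator.

A π flux is a triangle with $\Phi=-1$. The number $N_v$ of fluxes is even. Let $\xi_j$ be the operator that circles flux $j$, with either sign, and call its site the flux site.

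Conjugation by $e^{-i\pi N/2}$ sends $b\to a$ and $a\to-b$. Conjugation by $\xi_1\cdots\xi_{N_v}$ reverses the $\xi_j$ and fixes all other Majorana operators. Including the fourth pulse, we obtain

$$X=e^{i\varphi}\,e^{-i\theta N}\,\xi_1\xi_2\cdots\xi_{N_v} \tag{3}$$

for some phase $\varphi$.

Without fluxes the bands are flat at $\pm\theta$ and have zero Chern number. At $\theta=\pi/2$ the model is the fermionic form of the resonantly driven Kitaev model, whose edge-state numbers in the two gaps are $w_0=w_\pi=\pm1$ [5,6]. The fourth pulse is a uniform version of a term used in Ref. [6] to introduce disorder. It closes neither gap for $0<\theta<\pi$, so the whole family lies in the anomalous phase.

The freedom to choose $\theta$ will be essential, and it requires the diagonal bonds.

**Proposition.** *Consider a driven one-band superfluid on the square lattice, with dispersion $\varepsilon_0(t)-2J_x(t)\cos k_x-2J_y(t)\cos k_y$ and any odd pairing. Suppose both gaps are open and $w_0,w_\pi$ are odd. Then the quasienergies $\theta_{\mathbf k}\in(0,\pi)$ at the four momenta with $k_x,k_y\in\{0,\pi\}$ sum to $2\pi$. In particular, the band contains $\pi/2$.*

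*Proof.* The pairing vanishes at these momenta. Let $\phi_{\mathbf k}$ be the integral of the dispersion over a period. For a driven chain, the parities of the numbers of zero and π end modes are $\prod{\rm sgn}\sin(\phi/2)$ and $\prod{\rm sgn}\cos(\phi/2)$, taken over its two invariant momenta [2,18]. Apply this to the lines $k_x=0,\pi$. All other edge crossings come in pairs $\pm k_x$, so both products over the four momenta equal $-1$.

Write $\phi_{\mathbf k}=s_{\mathbf k}\theta_{\mathbf k}+2\pi m_{\mathbf k}$ with $s_{\mathbf k}=\pm1$. Then $\sum m_{\mathbf k}$ is odd and $\prod s_{\mathbf k}=1$. The dispersion gives $\phi_{00}+\phi_{\pi\pi}-\phi_{0\pi}-\phi_{\pi0}=0$. Hence a sum $\sum\pm\theta_{\mathbf k}$ with an even number of minus signs is an odd multiple of $2\pi$. With two minus signs its modulus would be below $2\pi$. So all the signs agree, and $\sum\theta_{\mathbf k}=2\pi$. ∎

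For the anomalous phase shown in Fig. 1(d) of Ref. [3], all four values equal $\pi/2$. Two quasiparticles at this quasienergy are resonant with a simultaneous flip of the zero and π modes. Section VI shows the effect of this resonance in the flat-band case.

## IV. Floquet Majorana Modes and Their Motion

Assume the flux sites are distinct, and put $\xi(\alpha)=e^{-i\alpha N}\xi e^{i\alpha N}$. By Eq. (3), conjugation by $X$ sends $\xi_j(\alpha)$ to $\xi_j(\pi-\alpha+\theta)$. Define

$$\gamma_j^0=\xi_j\Big(\frac{\theta+\pi}2\Big),\qquad\gamma^\pi_j=\xi_j\Big(\frac\theta2\Big),\qquad\gamma_j^\times=i\gamma^0_j\gamma^\pi_j.$$

These are the zero mode, the π mode and the product mode [17]. They satisfy $X\gamma^a_jX^\dagger=p_a\gamma^a_j$, with $p_0=1$ and $p_\pi=p_\times=-1$. On every other site, $X^\dagger c^\dagger X=e^{i\theta}c^\dagger$.

To move flux $j$ across a bond $e$, we replace $u_e$ by $(1-2f)u_e$ and raise $f$ from 0 to 1. Only two Majorana operators cross $e$ during a period. They are $\xi=\xi_j$ and the operator $\xi'$ of the neighboring triangle, which lives on a different site.

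Pull the change in the gate on $e$ back to $t=0$. At fixed $f$, and for the appropriate sign of $\xi'$, this gives

$$U_0(t;f)=U_0(t;0)\,e^{\alpha(t)f\xi\xi'},\qquad0\le t\le1. \tag{4}$$

Here $\alpha(t)$ is twice the accumulated area of the pulse on $e$, so $\alpha(1)=\pi/2$. Therefore the Floquet operator $X(f)$ is given by Eq. (3), *with the same phase* $\varphi$, and with $\xi_j$ replaced by $\xi\cos\frac{\pi f}2+\xi'\sin\frac{\pi f}2$.

The same replacement is produced by the two-site unitary

$$S(f)=\exp\Big[-\frac{\pi f}4\Big(\xi\xi'+\xi(\tfrac\pi2)\,\xi'(\tfrac\pi2)\Big)\Big],$$

which commutes with $N$. Consequently

$$X(f)=S(f)\,X\,S(f)^\dagger. \tag{5}$$

The entire many-body quasienergy spectrum is constant during the move. After the move we take $\xi'$, with the sign fixed above, as the new $\xi_j$. Then $S(1)$ carries each $\gamma^a_j$ to its new value.

For an exchange, fluxes 1 and 2 move bond by bond into each other's initial triangles. Their two paths form a simple contractible loop that encloses no other flux. If $D$ is the set of enclosed sites, the final signs are $u^D$, and $G=G_D$ restores the initial Hamiltonian.

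Let $\xi_j^{\rm f}$ be the transported operators. The final Floquet operator is $GXG$, and $\varphi$ has not changed. Hence $\prod_jG\xi_j^{\rm f}G=\prod_j\xi_j$, with both products in the same order. The factors with $j>2$ are unchanged, and the first two are interchanged up to signs. Since they anticommute,

$$G\xi_1^{\rm f}G=\sigma\xi_2,\qquad G\xi_2^{\rm f}G=-\sigma\xi_1,\qquad\sigma=\pm1. \tag{6}$$

This is Ivanov's rule [9] for each flavor, as found for free fermions in Ref. [6].

## V. Braiding in the Presence of Interactions

A process that changes the number of bulk quasiparticles by $q$ and disturbs the flux modes misses resonance by $|q\theta-m\pi|$, where $m$ is odd if the π mode takes part. This suggests defining

$$\nu_a=\min_{(q,m)\in\mathbb Z^2}\Big(|q|+\frac{|q\theta-m\pi|}\lambda\Big),\qquad\begin{cases}q+m\text{ odd},&a=0,\\ m\text{ odd},&a=\pi,\\ q\text{ odd},&a=\times.\end{cases} \tag{7}$$

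Note that $\nu_a\ge1$.

**Theorem 1.** *Let $\mathcal A$ be a nonempty subset of $\{0,\pi,\times\}$. Suppose the flux sites are always at least $L\ge1$ apart, and put $\nu=\min(L,\min_{a\in\mathcal A}\nu_a)$. There are even unitaries $\Omega_j[u]$, supported within $L/3$ of flux site $j$ and with $\|\Omega_j-1\|\le C/\nu$, such that the operators $\Gamma^a_j=\Omega_j\gamma^a_j\Omega_j^\dagger$, $a\in\mathcal A$, have the following properties.*

*(i) For fluxes at rest, $\|U\Gamma_j^aU^\dagger-p_a\Gamma^a_j\|\le C\lambda e^{-c\nu}$.*

*(ii) There is a ramp $f(t)$ that moves a flux across one bond in an even number $\tau\le C\nu/\lambda$ of periods. If it changes $u$ to $u'$, its evolution operator $\mathcal U$ satisfies, for every $j$,*

$$\|\mathcal U\,\Gamma^a_j[u]\,\mathcal U^\dagger-\Gamma_j^a[u']\|\le C\lambda\tau e^{-c\nu}.$$

*(iii) Let $\mathcal U$ be an exchange made of such moves, with total duration $t$. For $a\in\mathcal A\cap\{0,\pi\}$, conjugation by $G\mathcal U$ gives*

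$$\Gamma^a_1\to\sigma\Gamma^a_2,\qquad\Gamma^a_2\to-\sigma\Gamma^a_1,\qquad\Gamma^a_j\to\Gamma^a_j\quad(j>2),$$

*up to an error $C\lambda te^{-c\nu}$ in operator norm. The sign $\sigma$ is that of Eq. (6).*

The $\Omega_j$ are even and have disjoint supports, so the dressed modes obey the Majorana algebra exactly. Using the bare modes instead adds an error $C/\nu$ only once, however many exchanges are performed.

The proof is a normal-form iteration in the manner of Ref. [13]. Small divisors were treated in such schemes in Refs. [19,20], and the removal of slow time derivatives follows superadiabatic theory [21]. We carry out the iteration around a single moving flux and never require the bulk to be in a special state.

### A. Comoving frame

Let $K=\lfloor c_1\nu\rfloor$, where $c_1$ is fixed below. We use a standard cutoff [22]: $f(0)=0$, and $f'$ is the convolution of $K+2$ copies of $\lambda\mathbf 1_{[0,1/\lambda]}$. Then $f$ is of class $C^{K+1}$ and rises from 0 to 1 in the time $(K+2)/\lambda$. Differentiating one copy at a time gives

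$$|f^{(l)}|\le2^{l-1}\lambda^l,\qquad1\le l\le K+1. \tag{8}$$

Let $\tau$ be the least even integer not below $(K+2)/\lambda$. Fluxes at rest correspond to $f\equiv0$.

Introduce a second time variable $s$, and put $Y(t,s)=U_0(t;f(s))\,S(f(s))$. In the frame $Y(t,t)$ the Hamiltonian is $W(t,t)$, where

$$W(t,s)=Y^\dagger V(t;f(s))\,Y-iY^\dagger\partial_sY.$$

Equation (5) gives $Y(t+1,s)=Y(t,s)X$, and therefore

$$W(t+1,s)=X^\dagger W(t,s)X. \tag{9}$$

All operator functions constructed below share this twisted periodicity.

### B. Monomials and norms

A monomial $M$ is an ordered product of one factor per site. The factors are $1,\gamma^0,\gamma^\pi,\gamma^\times$ on flux sites and $1,c,c^\dagger,1-2c^\dagger c$ elsewhere. Let $|M|$ be the number of nontrivial factors. Let $q$ be the number of factors $c^\dagger$ minus the number of factors $c$, so that $|q|\le|M|$. Every monomial satisfies $X^\dagger MX=e^{i\chi_M}M$ for some phase $\chi_M$.

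For $A=\sum_MA_M(t,s)M$ and $0\le k\le K$, define

$$|A_M|_k=\sum_{l=0}^{K-k}\frac{\lambda^{-l}}{l!}\sup_{0\le t\le1,\;s}|\partial_s^lA_M|,\qquad\|A\|_k=\sum_Me^{(2-k/K)|M|}\,|A_M|_k.$$

These norms decrease with $k$ and dominate the operator norm. They are submultiplicative. This follows from the Leibniz rule and from the fact that $MM'$ is a combination of monomials of size at most $|M|+|M'|$, with coefficients whose moduli sum to at most 1.

The generator $W$ is a sum of even monomials of diameter at most some $R'=R'(R)$, and

$$\sup_{\mathbf r}\sum_{M\ni\mathbf r}e^{2|M|}|W_M|_0\le\Lambda:=C_0\lambda, \tag{10}$$

where $C_0$ depends only on $R$. To see this, use Eq. (4) to write, for $0\le t\le1$,

$$W=B^\dagger\,U_0(t;0)^\dagger V\,U_0(t;0)\,B-iB^\dagger\partial_sB,\qquad B=e^{\alpha(t)f\xi\xi'}S(f).$$

Conjugation by $U_0(t;0)$ enlarges a support by at most three bonds, and $V$ is affine in $f$. By Eq. (8), $|f|_0\le e^2$ and $|f'|_0\le e^2\lambda$. The two-site operator $B$ is a product of exponentials of multiples of $f$. Submultiplicativity thus gives $\|B\|_0\le C$ and $\|\partial_sB\|_0\le C\lambda$, uniformly in $K$. This proves Eq. (10).

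We need two further estimates, for $k<K$:

$$\|\partial_sA\|_{k+1}\le K\lambda\|A\|_k,\qquad\|[A,W]\|_{k+1}\le2K\Lambda\|A\|_k. \tag{11}$$

The first follows from the definition. For the second, an even monomial of $W$ commutes with $M$ unless it meets one of the $|M|$ sites of $M$. Now use Eq. (10) and $|M|e^{-|M|/K}\le K$.

### C. Removal of the dangerous terms

Fix a flux $j$. Let $\mathcal Q$ be the projection on the even monomials that have $|q|\le\nu/2$ and fail to commute with some $\gamma^a_j$, $a\in\mathcal A$.

Consider such a monomial that meets no other flux site, and let its flux factor be proportional to $(\gamma^0_j)^x(\gamma^\pi_j)^y$. Then $q\equiv x+y\pmod 2$ and $\chi_M=q\theta+y\pi$. It fails to commute with $\gamma^0_j$ when $x=1$, with $\gamma_j^\pi$ when $y=1$, and with $\gamma_j^\times$ when $x\ne y$. For $m\equiv y\pmod2$, these are exactly the three conditions in Eq. (7). Hence $|q\theta-m\pi|\ge\lambda\nu/2$ for all such $m$, and

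$$|e^{i\chi_M}-1|\ge\lambda\nu/\pi. \tag{12}$$

Start from $W_0=W$. Given $W_k$, put $E_k=\mathcal QW_k$ and

$$(A_k)_M(t,s)=\frac1{e^{i\chi_M}-1}\int_t^{t+1}(E_k)_M(t',s)\,dt'. \tag{13}$$

This is the unique twisted-periodic solution of $\partial_tA_k=E_k$ within these monomials. It is therefore Hermitian, and it obeys $\|A_k\|_k\le\pi\|E_k\|_k/(\lambda\nu)$.

The substitution $\psi=e^{-iA_k(t,t)}\psi'$ changes the generator to $W_{k+1}=W_k-E_k+F_k$, where

$$F_k=\int_0^1e^{ivA_k}\Big(i\big[A_k,\,W_k-(1-v)E_k\big]-\partial_sA_k\Big)e^{-ivA_k}\,dv. \tag{14}$$

In particular, $E_{k+1}=\mathcal QF_k$.

By induction, $W_k-W$, $E_k$ and $A_k$ are supported within $(k+1)R'$ of the flux site. Take $c_1\le1/(6R')$ and assume $\nu\ge\nu_1$, where $\nu_1$ is a large constant. Then $K\ge1$ and $(K+1)R'\le L/3$. No other flux is reached, so Eq. (12) applies at every step.

We claim that, for $0\le k\le K$,

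$$\|E_k\|_k\le2^{-k}\Lambda,\qquad\|W_k-W\|_k\le3\Lambda(1-2^{-k}). \tag{15}$$

For $k=0$ this follows from Eq. (10). If it holds at step $k$, then $\|A_k\|_k\le\pi C_02^{-k}/\nu\le1/2$. Split $W_k=W+(W_k-W)$ in Eq. (14) and use Eq. (11):

$$\|F_k\|_{k+1}\le e\,(2K\Lambda+8\Lambda+K\lambda)\|A_k\|_k\le e\pi(10C_0+1)\frac K\nu\,\|E_k\|_k.$$

Choose $c_1$ so small that the last coefficient is at most $1/2$. Both bounds in Eq. (15) then hold at step $k+1$.

A monomial of $W_K$ that fails to commute with $\gamma^a_j$ contains the flux site. It either belongs to $E_K$ or has $|M|>\nu/2$. By Eqs. (10) and (15), the monomials containing the flux site have total $\|\cdot\|_K$ norm at most $4\Lambda$. Thus

$$\|[W_K,\gamma_j^a]\|\le2\Lambda\big(2^{-K}+4e^{-\nu/2}\big)\le C\lambda e^{-c\nu}. \tag{16}$$

The accumulated unitary $\Omega(t,s)=e^{-iA_0}\cdots e^{-iA_{K-1}}$ satisfies $\|\Omega-1\|\le2\pi C_0/\nu$.

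If $\nu<\nu_1$, take $K=0$ and $\Omega=1$. The final bound in Eq. (16) then holds with a larger $C$, because $\|[W,\gamma_j^a]\|\le C\lambda$.

### D. Proof of Theorem 1

Put $\mathcal V(t)=Y(t,t)\,\Omega(t,t)$. The Hamiltonian in this frame is $W_K$. By Eq. (16), the true evolution carries $\mathcal V(0)\gamma_j^a\mathcal V(0)^\dagger$ to $\mathcal V(t)\gamma_j^a\mathcal V(t)^\dagger$, with an error at most $C\lambda te^{-c\nu}$.

For fluxes at rest nothing depends on $s$, and we define $\Omega_j[u]=\Omega(0)$. It does not depend on the sign chosen for $\xi_j$. Twisted periodicity gives $\mathcal V(1)=\Omega_j[u]X$, which proves (i).

For a move, $W(t,s)$ is the static generator for $u$ when $s\le0$, so $\mathcal V(0)=\Omega_j[u]$. When $s\ge\tau$, it is the static generator for $u'$ conjugated by $S(1)^\dagger$.

Conjugation by $S(1)$ maps the monomials for $u$ to those for $u'$, up to phases, and preserves $q$ and the flux factors. It therefore intertwines $\mathcal Q$ and Eqs. (13) and (14). This gives $S(1)\Omega(0,\tau)S(1)^\dagger=\Omega_j[u']$, and hence

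$$\mathcal V(\tau)=\Omega_j[u']\,S(1)\,X^\tau.$$

Since $\tau$ is even, $X^\tau$ commutes with $\gamma_j^a$. This proves (ii).

By Eq. (2), the same intertwining argument applies to $G$. It gives $G\,\Omega[u^D]\,G=\Omega[u]$ at each flux site. Adding the errors of the individual moves and using Eq. (6) proves (iii). ∎

## VI. Lifetime of the Majorana Modes

We now show that the scale $\nu_a$ is not an artifact of the proof. Take two fluxes at rest. Define the worst-case lifetime $t_a$ as the least integer $t$ for which some admissible $V$ gives

$$\|U^{-t}\gamma_1^aU^t-p_a^t\gamma_1^a\|\ge1.$$

**Theorem 2.** *Let $R\ge6$ and $\lambda\le1/3$, and let the two flux sites be at least $40\nu_a$ apart. Then, for every $\theta\in(0,\pi)$ and $a\in\{0,\pi,\times\}$,*

$$\frac c\lambda\,e^{c\nu_a}\le t_a\le\Big(\frac{169}\lambda\Big)^{16\nu_a}.$$

*Proof.* The lower bound follows from Theorem 1(i). Indeed, either $\Omega=1$, or $\nu\ge\nu_1$ is large enough that $\|\Gamma-\gamma\|\le1/4$.

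For the upper bound we build a chain of conditional transitions, in the style of Feynman's clock [23]. Let $(q,m)$ attain the minimum in Eq. (7), with $q\ge0$. Put

$$\delta=q\theta-m\pi,\qquad g=\lambda/13,\qquad\ell=q+\lceil|\delta|/g\rceil+2\le16\nu_a.$$

*The chain.* Divide a row of $2\ell$ sites, starting next to flux site 1, into $\ell$ cells with fermions $c,c'$. Give cell $k$ a raising operator $\sigma_k^+$ as follows:

- $c^\dagger c'^\dagger$ for $\lfloor q/2\rfloor$ of the cells other than the first;
- $c^\dagger(1-c'^\dagger c')$ for the first cell, if $q$ is odd;
- $c'^\dagger c$ for all remaining cells.

Let $P_k^\uparrow=\sigma^+_k\sigma_k^-$ and $P_k^\downarrow=\sigma_k^-\sigma_k^+$, where $\sigma_k^-=(\sigma_k^+)^\dagger$. Define $T_k=P^\uparrow_{k-1}\sigma^+_kP^\downarrow_{k+1}$, omitting the projectors on cells that do not exist. Multiply $T_1$ by $(\gamma^0_1)^x(\gamma_1^\pi)^y$, where $x,y\in\{0,1\}$, $x\equiv q+m$ and $y\equiv m\pmod2$. All the $T_k$ are even, and only $T_1$ anticommutes with $\gamma^a_1$.

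Let $|0\rangle$ have all cells down and all other bulk sites empty, and let it be an eigenstate of $i\gamma_1^0\gamma_2^0$ and $i\gamma^\pi_1\gamma^\pi_2$. The states $|k\rangle=T_k|k-1\rangle$, $k=1,\dots,\ell$, together with $|0\rangle$, span a subspace on which $T_k=|k\rangle\langle k-1|$. This subspace is also invariant under $T_k^\dagger$.

Up to a common phase, $X|k\rangle=e^{-ie_k}|k\rangle$, with $e_0=0$ and $e_\ell=\delta$. We use the freedom to shift each $e_k$ by $2\pi$ to arrange

$$e_k-k\delta/\ell\in[2\pi,4\pi),\qquad0<k<\ell.$$

*The perturbation.* For $0\le t<1$ take $V(t)=U_0(t)W(t)U_0(t)^\dagger$, where

$$W(t)=g\sum_k\big(e^{i(e_k-e_{k-1})t}T_k+{\rm H.c.}\big)-\frac\delta\ell\sum_kP_k^\uparrow+\zeta P_\ell^\uparrow,\qquad|\zeta|\le10g,$$

and extend it periodically. It has range at most 6 and strength at most $13g=\lambda$.

On the subspace, $W(t)=e^{i\hat et}W(0)e^{-i\hat et}$ with $\hat e={\rm diag}(e_k)$. Hence $U=e^{-ih}$ there, with $h=\hat e+W(0)$. The matrix $h$ is tridiagonal, with off-diagonal entries $g$. Its first and last diagonal entries are $0$ and $\zeta$, and the others lie in $[2\pi,4\pi)$.

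The eigenvalues $z_1<z_2<\cdots$ of $h$ are simple. The hopping part has norm at most $2g$, so $|z_1|,|z_2|\le12g$, and the remaining eigenvalues lie in $[2\pi-2g,4\pi+2g]$.

*Tuning to resonance.* Let $\psi$ be the normalized eigenvector for $z_1$.

- At $\zeta=10g$ we have $z_1\le0$. The eigenvalue equation then bounds the part of $\psi$ orthogonal to $|0\rangle$ by $2g/10g=1/5$.
- At $\zeta=-10g$ we have $z_1\le-10g$. The first row of the equation then gives $|\langle0|\psi\rangle|\le1/10$.

By continuity, we can fix $\zeta$ so that $|\langle0|\psi\rangle|^2=1/2$. Since $\|h|0\rangle\|=g$, the weight of $|0\rangle$ outside the two lowest eigenvectors is at most $g^2$.

The corner element of the resolvent is $\langle0|(z-h)^{-1}|\ell\rangle=g^\ell/\prod_i(z-z_i)$. Its residue at $z_1$ has modulus at most 1, and all eigenvalue differences are below 13. Therefore

$$\Delta:=z_2-z_1\ge g^\ell/13^{\ell-1}.$$

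Let $t$ be the integer nearest to $\pi/\Delta$. Then $t\le(13/g)^\ell$ and $|\Delta t-\pi|\le12g$, so

$$|\langle0|U^t|0\rangle|\le|\cos(\Delta t/2)|+2g^2\le6g+2g^2<\tfrac12.$$

The operator $\gamma_1^a\gamma_2^a$ has an eigenvalue of modulus 1 on $|0\rangle$, and the opposite eigenvalue on all $|k\rangle$ with $k\ge1$. Its expectation value has thus changed by more than 1 at time $t$. The mode $\gamma_2^a$ is exact, because $W$ does not act on its site. Hence $\|U^{-t}\gamma_1^aU^t-p_a^t\gamma_1^a\|>1$. ∎

It remains to evaluate Eq. (7). A pair $(q,m)$ whose entries are not both even satisfies exactly two of the three parity conditions. This has three consequences.

*Both flavors can be protected.* Take $\theta=\pi x$ with $x=(\sqrt5-1)/2$. For $q\neq0$, the product $(m-qx)(m+q/x)=m^2+mq-q^2$ is a nonzero integer, which implies $|qx-m|\ge1/(3|q|)$. Therefore

$$\nu_0,\ \nu_\pi,\ \nu_\times\ge2\lambda^{-1/2}.$$

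With flux separations of order $\lambda^{-1/2}$, one exchange takes $O(\lambda^{-2})$ periods. Theorem 1 then allows a number of exchanges of order $e^{c/\sqrt\lambda}$.

*The square root cannot be improved.* For any $\theta$, Dirichlet's theorem gives coprime $q,m$ with $1\le q\le\lambda^{-1/2}$ and $|q\theta-m\pi|\le\pi\lambda^{1/2}$. So at least two of the three $\nu_a$ are at most $(1+\pi)\lambda^{-1/2}$. For well-separated fluxes and small $\lambda$, we obtain

$$\frac c{\sqrt\lambda}\le\sup_\theta\,\ln\min(t_0,t_\pi)\le\frac C{\sqrt\lambda}\ln\frac1\lambda.$$

*A rational angle protects exactly one of the three modes.* Let $\theta=\pi m_0/q_0$ in lowest terms. The two classes containing $(q_0,m_0)$ have $\nu_a\le q_0$, so their worst-case lifetimes are polynomial in $1/\lambda$. In the third class $qm_0-mq_0$ is odd, so $\nu_a\ge\pi/(q_0\lambda)$. This exponential lower bound is the counterpart for fluxes of the result of Ref. [15].

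| $(q_0,m_0)$ | Example | Mode with exponential lifetime |
|---|---|---|
| (odd, odd) | $\theta=\pi/3$ | zero mode |
| (odd, even) | $\theta=2\pi/3$ | π mode |
| (even, odd) | $\theta=\pi/2$ | product mode |

In the first two rows, Theorem 1 also gives braiding of the protected flavor with an error exponentially small in $1/\lambda$, when $L$ is of order $1/\lambda$.

The last row contains the usual solvable point [5,6], which by the Proposition is also the only flat band available to the square-lattice drives. In our model at $\theta=\pi/2$, a single quartic term suffices to destroy both flavors. The operator $W=\lambda\gamma^\times(c^\dagger c'^\dagger+{\rm H.c.})$ commutes with $X$ and anticommutes with $\gamma^0$ and $\gamma^\pi$. Each mode therefore deviates by $2|\sin\lambda t|$ in norm, and is lost in a time of order $1/\lambda$.

## VII. Conclusion

We have shown that the two Majorana flavors at the π fluxes of an anomalous Floquet superfluid can be braided with interactions and disorder, in any many-body state. Ramping one bond through zero moves a flux without changing the unperturbed spectrum, and the error is controlled by the numbers $\nu_a$ of Eq. (7). The same numbers bound the worst-case lifetimes from both sides.

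The results apply near the flat-band drive, since any band dispersion counts toward $\lambda$. They assume an external pair field and a perturbation that is periodic apart from the ramp. The upper bound on the lifetime uses a specially designed interaction, and typical interactions may be less harmful. A factor $\ln(1/\lambda)$ remains between the two bounds on $\ln t_a$.
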